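\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vp}{\varphi}
\newcommand{\U}{\mathbin{U}}
\newcommand{\Sn}{\mathbin{S}}
\newcommand{\Imp}{\Rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\true}{\mathit{true}}
\newcommand{\soon}{\mathit{soon}}
\newcommand{\lately}{\mathit{lately}}
\newcommand{\first}{{\triangleright}}
\newcommand{\last}{{\triangleleft}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}

\begin{document}
\title{A Complete Axiomatization for\\ Monodic First-Order Temporal Logic over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite list of axiom schemes and rules is shown to be sound and complete for the monodic fragment of first-order temporal logic with `until' and `since' over the real line. The semantics is the standard one, with constant domains of any size and no limit on how often a predicate may change. The schemes are those of classical logic together with Reynolds' schemes for propositional real time. No axiom connecting quantifiers with time is needed, and proofs use monodic formulas only. The same argument axiomatizes the knowledge of one agent who has a real-valued clock, has perfect recall, and does not learn.
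\end{abstract}

\section{Introduction}

First-order temporal logic is a natural language for describing a population of objects that change over time. When time is the real line, its valid formulas admit no recursive axiomatization, a result due to Scott (see \cite{Gol23}). The situation is the same for the natural numbers. Hodkinson, Wolter, and Zakharyaschev \cite{HWZ00} found a large fragment that behaves much better. In a \emph{monodic} formula, quantifiers may be used freely, but a subformula that begins with a temporal operator has at most one free variable. Wolter and Zakharyaschev \cite{WZ02} axiomatized this fragment over the natural numbers, and Belardinelli and Lomuscio \cite{BL12} added knowledge to it.

We know of no corresponding axiomatization over the reals, even for formulas with one variable. The closest results are the following. Reynolds axiomatized the propositional logic of the reals \cite{Rey92} and the first-order logic of the class of all linear orders \cite{Rey96}. He also treated a combination of tense logic with S5 over all linear orders, using an irreflexivity rule \cite{Rey97}. Goldblatt \cite{Gol23} combined propositional tense axioms for the reals with the usual quantifier axioms, and proved completeness for a nonstandard semantics in which only certain sets of times are admissible. The decidability results for monodic fragments over the reals in \cite{HWZ00,Hod06} assume finite domains.

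We show that the simplest candidate works: classical logic together with Reynolds' propositional axioms proves every monodic formula that is valid over the reals.

The difficulty is that a monodic proof can follow only one individual through time, while a model must accommodate all individuals on a single time line. For example, one individual may witness that a block of clock ticks has even length, and another that it has odd length. No first-order statement about the ticks separates these two cases. To reach a contradiction, a proof must introduce new sentences that report what individuals may be doing.

We take our method from the completeness proofs of Halpern, van der Meyden, and Vardi \cite{HMV04} for knowledge and discrete time. They use a hierarchy of finite sets of formulas, in which each level records which descriptions from the level below are possible. They then move all the possibilities forward together, and meet their obligations one after another. Their hierarchy has a level for each alternation between agents. Ours is organized by the ideals of a finite semigroup. At each stage we have sentences that divide time into intervals and summarize what can happen on each interval. The next stage records what is possible on longer intervals, and moves the summaries into a smaller ideal. After finitely many stages only one interval is left.

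Several other tools are borrowed. Good words are a form of the quasimodels of \cite{HWZ00}. Mosaics were used for real time in \cite{Rey10,Hod06}. The analysis of an order by limits and shuffles comes from \cite{LL66,BG85,Doe89}. The use of Green's relations for words on linear orders follows \cite{CCP18,CS15}; in particular, the argument of Lemma~\ref{green} is known from that setting. The dense placement of nowhere dense sets in Lemma~\ref{closure} is similar to the uniform sums of \cite{Man24}.

Section~\ref{model} defines the languages and their semantics, and Section~\ref{axioms} states the axioms and results. Section~\ref{framework} reduces completeness to the construction of what we call a \emph{chart}, and Section~\ref{proofs} constructs it. Section~\ref{domains} comments on the size of domains, and Section~\ref{discussion} lists some remaining questions.

\section{The Formal Model: Languages and Structures}\label{model}

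The first-order language has predicate symbols, constants, and variables, but no equality or function symbols. Formulas are built with $\neg$, $\land$, $\forall$, and the binary operators $U$ and $S$. A formula is \emph{monodic} if each of its subformulas $\vp\U\chi$ or $\vp\Sn\chi$ has at most one free variable.

A \emph{model} consists of a nonempty domain and, for each $t\in\R$, a first-order structure on that domain. Each constant denotes the same element at all times. Under a fixed assignment to the variables, the temporal operators have their strict meaning:
\begin{itemize}
\item $t\models\vp\U\chi$ iff $\chi$ holds at some $u>t$ such that $\vp$ holds throughout $(t,u)$;
\item $t\models\vp\Sn\chi$ iff $\chi$ holds at some $u<t$ such that $\vp$ holds throughout $(u,t)$.
\end{itemize}
A formula is \emph{valid} if it holds in every model, at every time, under every assignment. The \emph{mirror image} of a formula or an argument exchanges past and future. We write $\Diamond\vp$ for $\true\U\vp$, $\Box\vp$ for $\neg\Diamond\neg\vp$, and $\soon(\vp)$ for $\neg((\neg\vp)\U\true)$. The mirror image of $\soon$ is $\lately$.

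We also consider the propositional language with $U$, $S$, and one knowledge operator $K$. Here a model is a nonempty set of histories, each of which gives a truth assignment for every real time. The formula $K\vp$ holds at time $t$ of a history if $\vp$ holds at time $t$ of all histories. This describes an agent who is synchronous, has perfect recall, and does not learn. Such an agent always considers the same set of histories possible, so the other histories can be discarded.

\section{Axiom Systems}\label{axioms}

For propositional reasoning about real time we use all tautologies, modus ponens, and the following schemes and rule, together with their mirror images:
\begin{itemize}
\item[] T1. $\Box(\vp\Imp\vp')\Imp(\chi\U\vp\Imp\chi\U\vp')$
\item[] T2. $\Box(\vp\Imp\vp')\Imp(\vp\U\chi\Imp\vp'\U\chi)$
\item[] T3. $\vp'\land(\vp\U\chi)\Imp\vp\U(\chi\land(\vp\Sn\vp'))$
\item[] T4. $\vp\U\chi\Imp(\vp\land(\vp\U\chi))\U\chi$
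\item[] T5. $\vp\U(\vp\land(\vp\U\chi))\Imp\vp\U\chi$
\item[] T6. $(\vp\U\chi)\land(\vp'\U\chi')\Imp\theta\U(\chi\land\chi')\lor\theta\U(\chi\land\vp')\lor\theta\U(\vp\land\chi')$, where $\theta$ is $\vp\land\vp'$
\item[] T7. $\soon(\true)\land\Diamond\true$
\item[] T8. $(\vp\U\true)\land\Diamond\neg\vp\Imp\vp\U(\neg\vp\lor\soon(\neg\vp))$
\item[] T9. $\soon(\vp)\land\neg\soon(\vp\land((\neg\vp)\U\vp))\Imp\soon(\soon(\vp)\land\lately(\vp))$
\item[] RT. From $\vp$ infer $\Box\vp$.
\end{itemize}
Call this system US. We need two known results about the propositional language.

\begin{theorem}[Reynolds \cite{Rey92}]\label{reynolds}
A propositional temporal formula is valid over $\R$ iff it is provable in {\rm US}.
\end{theorem}

\begin{theorem}[Kamp \cite{Kam68}]\label{kamp}
For each first-order formula $\alpha(t)$ with $<$, unary predicates, and at most one free variable, there is a propositional temporal formula that is equivalent to $\alpha(t)$ at every $t\in\R$, under every interpretation of the predicates.
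\end{theorem}

For the quantifiers we add the classical scheme and rule:
\begin{itemize}
\item[] Q. $\forall y\vp\Imp\vp[\tau/y]$, where the term $\tau$ is free for $y$ in $\vp$
\item[] RQ. From $\chi\Imp\vp$ infer $\chi\Imp\forall y\vp$, where $y$ is not free in $\chi$.
\end{itemize}
Let MUS consist of US, Q, and RQ, with the restriction that every line of a proof is monodic.

\begin{theorem}\label{main}
A monodic formula is valid over $\R$ iff it is provable in {\rm MUS}.
\end{theorem}

For knowledge, let KUS consist of US, the axioms and rules of S5 for $K$, and the following scheme with its mirror image:
\begin{itemize}
\item[] KT. $K\vp\U K\chi\Imp K(K\vp\U K\chi)$.
\end{itemize}
This is the axiom for no learning in \cite{HMV04}, where its mirror image is proposed for perfect recall.

\begin{theorem}\label{know}
A formula with $K$, $U$, and $S$ is valid over $\R$ iff it is provable in {\rm KUS}.
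\end{theorem}

Both theorems are proved in Section~\ref{proofs}.

\section{A Framework for the Completeness Proof}\label{framework}

We treat the two systems together. Fix a consistent formula $\psi$. Our task is to find a model for it.

For MUS we may assume that $\psi$ is a sentence. Choose a variable $x$ that does not occur in $\psi$. Except in the proof of Lemma~\ref{truth}, ``formula'' now means a monodic formula with no free variable other than $x$. We write $L\vp$ for $\exists x\vp$, and call sentences \emph{public}. For KUS we write $L\vp$ for $\neg K\neg\vp$, and call $\vp$ public if $\vdash\vp\Leftrightarrow K\vp$. In both cases we have:
\begin{itemize}
\item[] P1. Each $L\vp$ is public, and the public formulas are closed under the Boolean connectives, $U$, and $S$.
\item[] P2. $\vdash\vp\Imp L\vp$.
\item[] P3. If $\chi$ is public and $\vdash\vp\Imp\chi$, then $\vdash L\vp\Imp\chi$.
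\end{itemize}
In KUS, closure under $U$ and $S$ comes from KT and its mirror image.

\subsection{Types, runs, and words}

Let $\cl$ consist of the subformulas of $\psi$ and their negations, with double negations cancelled. In the first-order case we take only the subformulas with at most one free variable, and we replace that variable by $x$ and by each constant of $\psi$ in turn. A \emph{type} is a maximal consistent subset $p$ of $\cl$; let $\vp_p$ be its conjunction. A \emph{state} is a set $Q$ of types for which
\[
\sigma_Q=\bigwedge_{p\in Q}L\vp_p\land\bigwedge_{p\notin Q}\neg L\vp_p
\]
is consistent. We add two special types $\first$ and $\last$, which contain no formulas, and two special states $\{\first\}$ and $\{\last\}$. They will mark the times $-\infty$ and $+\infty$.

Let $\rho$ assign types to the points of an interval $[s,u]$, where $-\infty\le s<u\le+\infty$. The \emph{content} of a subinterval is the union of the types on it. The \emph{left limit set} at $t$ is the content of $(t',t)$ for all $t'<t$ close enough to $t$. Right limit sets are defined symmetrically. A set $O\subseteq\cl$ \emph{may precede} a type $p$ if $p\ne\first$ and the following hold.
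\begin{enumerate}
\item[(i)] If $p\ne\last$ and $\vp\Sn\chi\in\cl$, then $\vp\Sn\chi\in p$ iff $\neg\vp\notin O$ and $O$ contains $\chi$ or $\vp\Sn\chi$.
\item[(ii)] Suppose $\vp\U\chi\in\cl$ and $O$ contains neither $\neg\vp$ nor $\chi$. If $\chi\in p$ or $\{\vp,\vp\U\chi\}\subseteq p$, then $\neg(\vp\U\chi)\notin O$. Otherwise $\vp\U\chi\notin O$.
\end{enumerate}
The mirror image defines when $O$ \emph{may follow} $p$. We call $\rho$ a \emph{run} if the left limit set at each $t>s$ may precede $\rho(t)$, and the right limit set at each $t<u$ may follow $\rho(t)$.

\begin{lemma}\label{local}
Let $\rho$ assign $\first$ to $-\infty$, $\last$ to $+\infty$, and ordinary types to the reals. Then $\rho$ is a run iff membership in its types obeys the truth clauses for all formulas $\vp\U\chi$ and $\vp\Sn\chi$ in $\cl$.
\end{lemma}

\begin{proof}
The truth clauses immediately give (i), (ii), and their mirror images. For the converse, fix $\vp\U\chi$ and a real $t$. Call a point \emph{decisive} if it is $+\infty$ or its type contains $\neg\vp$ or $\chi$. Let $u$ be the infimum of the decisive points after $t$. If $u=t$, then both the truth clause and the mirror image of (i) say that $\vp\U\chi$ holds at $t$ iff $\neg\vp$ is absent from the right limit set.

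Suppose $u>t$, and let $b$ be the truth value of ``$\chi\in\rho(u)$ or $\{\vp,\vp\U\chi\}\subseteq\rho(u)$''. Either $u$ is decisive or the previous case applies at $u$, so the truth clause at $t$ gives the value $b$. By (ii), membership of $\vp\U\chi$ has value $b$ on some nonempty interval $(v,u)$. Take the least such $v\ge t$. By the mirror image of (i), the value at $v$ is also $b$. If $v>t$, then (ii) at $v$ contradicts the choice of $v$. So $v=t$, as required. The case of $S$ is symmetric.
\end{proof}

A \emph{word} $w$ assigns states to the points of a nondegenerate closed interval. A run \emph{through} $w$ is a run on that interval with $\rho(t)\in w(t)$ for all $t$. The word is \emph{good} if, whenever $p\in w(t)$, some run through $w$ has type $p$ at $t$. We identify words, and runs, that differ by an order isomorphism.

\begin{lemma}\label{truth}
If some good word from $\{\first\}$ to $\{\last\}$ has a run whose content contains $\psi$, then $\psi$ is satisfiable.
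\end{lemma}

\begin{proof}
Let the word be $w$, on $[-\infty,+\infty]$. Its states at real times are ordinary, since special types occur only at the ends of a run.

For KUS, use the runs through $w$ as histories. By S5, if $p$ belongs to a state $Q$ and $K\vp\in\cl$, then $K\vp\in p$ iff all types in $Q$ contain $\vp$. With Lemma~\ref{local}, induction shows that a formula of $\cl$ holds exactly where it belongs to the type.

For MUS, let $T$ consist of the constants of $\psi$ and countably many new variables. Henkin's construction extends each $\sigma_{w(t)}$ to a maximal consistent set $\Phi_t$ of monodic formulas with witnesses in $T$. Each $\tau\in T$ has the type $\{\vp\in\cl:\vp[\tau/x]\in\Phi_t\}$ at $t$, and these types make up exactly $w(t)$. In particular, all types in $w(t)$ contain the same sentences. The types of a constant $c$ obey the temporal truth clauses, because the sentences $\vp[c/x]$ obey them along any run. So they form a run $\rho_c$.

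Let the domain $D$ consist of the constants and infinitely many copies of each run through $w$. Write $\rho_d$ for the run associated with $d\in D$. Since $w$ is good, for each $t$ there is a surjection $\pi_t:D\to T$ that fixes the constants and sends each $d$ to a term of type $\rho_d(t)$. Let an atomic formula hold of $\bar d$ at $t$ iff its instance with $\pi_t(\bar d)$ is in $\Phi_t$. The same equivalence follows for all subformulas of $\psi$ by induction. The quantifier step uses surjectivity and the witnesses. A temporal subformula has at most one free variable, so the temporal step is Lemma~\ref{local} for a single $\rho_d$.
\end{proof}

\subsection{Profiles}

The \emph{mosaic} $\rho[s,t]$ of a run on $[s,t]$ is the triple $(\rho(s),O,\rho(t))$, where $O$ is the content of $[s,t]$. Runs that share an end type can be concatenated, and their mosaics multiply by $(p,O,q)(q,O',q')=(p,O\cup O',q')$.

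We often use the following \emph{replacement principle}. In a run, take any family of closed intervals with disjoint interiors, and replace the piece on each by a run with the same mosaic. The result is a run with the same mosaic as before. Indeed, on a given side of a point, either a one-sided neighborhood lies in a single new piece, or the limit set is unchanged.

A \emph{profile} $a$ consists of two states, $\src a$ and $\tgt a$, and a set of mosaics of runs that lead from types in $\src a$ to types in $\tgt a$. We write $m\in a$ for its mosaics, and use $a\subseteq b$ only for profiles with the same end states. The profile is \emph{full} if every type in $\src a$ begins one of its mosaics, and every type in $\tgt a$ ends one. The profile of a word consists of its end states and the mosaics of all runs through it. Let $\G$ be the finite set of profiles of good words. All of them are full.

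A \emph{label} is a profile or a state. For a state $T$ we put $\src T=\tgt T=T$, and let $T$ act as an identity in products. We define three operations that yield profiles.
\begin{itemize}
\item If $\tgt a=\src b$, then $ab$ consists of the products of mosaics from $a$ and $b$.
\item If $\src a=\tgt a$, then $a^\omega Q$ consists of the mosaics of the runs made of an $\omega$-sequence of pieces with mosaics in $a$, followed by one point with a type in $Q$. The mirror image is $Pa^{\omega^*}$. We write $Pa^\zeta Q$ for $(Pa^{\omega^*})(a^\omega Q)$.
\item Let $\Sigma$ be a set of labels. A \emph{$\Sigma$-pattern} on $(s,t)$ is a partition of $(s,t)$ into compact intervals, called \emph{blocks}, with labels from $\Sigma$. One-point blocks are labelled by states and other blocks by profiles, and every label occurs between any two blocks. A run on $[s,t]$ \emph{fits} the pattern if its type or mosaic on each block belongs to the label. The \emph{shuffle} $[P,\Sigma,Q]$ consists of the mosaics of the runs from $P$ to $Q$ that fit some $\Sigma$-pattern.
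\end{itemize}
Collapsing the blocks of a pattern to points gives a \emph{coloring} of $(0,1)$: a map to $\Sigma$ in which every label is dense and only countably many points receive profiles. Thus $\Sigma$ must contain a state. Conversely, every such coloring comes from a pattern.

Replacement and regrouping give the following identities and their mirror images:
\begin{equation}\label{regroup}
\begin{gathered}
(a^n)^\omega Q=a^\omega Q=a(a^\omega Q),\qquad (ab)^\omega Q=a((ba)^\omega Q),\\
P(ab)^\zeta Q=P(ba)^\zeta Q.
\end{gathered}
\end{equation}
Patterns can be cut at blocks, and a sequence of patterns can be joined with blocks between them. Hence, for $a\in\Sigma$, a state $T\in\Sigma$, and $f=[T,\Sigma,T]$, we have
\begin{gather}
[P,\Sigma,Q]=[P,\Sigma,\src a]\,a\,[\tgt a,\Sigma,Q]=P\bigl([\tgt a,\Sigma,\src a]\,a\bigr)^\zeta Q,\label{cut}\\
ff=f,\qquad f^\omega Q=[T,\Sigma,Q],\qquad Pf^{\omega^*}=[P,\Sigma,T].\label{core}
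\end{gather}

Different mosaics in a shuffle may come from different patterns. The main point of the next proof is that one pattern can serve them all.

\begin{lemma}\label{closure}
\begin{enumerate}
\item[(a)] $\G$ is closed under products.
\item[(b)] If $a\in\G$ and $a^\omega Q$ is full, then $a^\omega Q\in\G$. The same holds for $Pa^{\omega^*}$.
\item[(c)] Let $\Sigma$ consist of states and members of $\G$. If $[P',\Sigma,Q']$ is full for all $P'\in\{P\}\cup\tgt\Sigma$ and $Q'\in\{Q\}\cup\src\Sigma$, then $[P,\Sigma,Q]\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), concatenate good words. For (b), repeat a good word with profile $a$, and end with $Q$. By replacement, the whole word and each of its tails have profile $a^\omega Q$. A type before the last point lies on a run through finitely many copies, and fullness extends that run to the end. Fullness also provides for the types in $Q$.

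For (c), let $X$ be the finite set of mosaics of runs that fit a $\Sigma$-pattern. Such a run gives a coloring $g$ and a \emph{refinement} of $g$, that is, a choice of $r(v)\in g(v)$ for each $v\in(0,1)$. The limit sets on the outer sides of the blocks depend only on $r$. We say that $g$ \emph{admits} the mosaic of the run. We shall construct a coloring that admits every $m\in X$ on every open subinterval.

For each $m\in X$, fix a coloring $g_m$ and a refinement $r_m$ that give $m$. Call an open interval \emph{uniform} if each value that $(g_m,r_m)$ takes there is dense in it. Every interval has a uniform subinterval, namely one with the fewest values. So the set $N_m$ of points lying in no uniform interval is closed and nowhere dense in $(0,1)$. The components of its complement are uniform.

Any coloring that agrees with $g_m$ on $N_m$ admits $m$. To see this, keep $r_m$ on $N_m$, and on each component distribute the old values of $(g_m,r_m)$ densely again. This is possible because every label occurs among those values, and a dense set can be split into finitely many dense sets. No limit set changes.

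We also need the following fact. If $N$ is closed and nowhere dense in $(0,1)$ and $F$ is meager, then some increasing homeomorphism $\eta$ of $[0,1]$ has $\eta(N)\cap F=\emptyset$. By the Baire category theorem in the Polish group of these homeomorphisms, it suffices to show that the suitable $\eta$ form a dense open set when $N$ and $F$ are compact and nowhere dense. Openness is clear. For density, cut $[0,1]$ into short intervals at points outside $\eta(N)$, and in each one squeeze its part of $\eta(N)$ into a subinterval that misses $F$.

Now label a countable set $D\subseteq(0,1)$ so that each label is dense. Enumerate the triples $(m,d,d')$ with $m\in X$ and $d<d'$ in $D$. For each triple, map $(0,1)$ increasingly onto $(d,d')$ so that the image of $N_m$ avoids $D$ and all earlier images. Label this image according to $g_m$. Give all remaining points a fixed state from $\Sigma$. The result is a coloring $g$ that admits every $m\in X$ on every $(d,d')$.

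Let $(s,t)$ be any subinterval, and let $m\in X$. Cut $(g_m,r_m)$ at an increasing sequence of points $v_n$, for $n\in\mathbb Z$, tending to $0$ and $1$. The pieces between these points have mosaics $m_n\in X$. Choose increasing $d_n\in D$, tending to $s$ and $t$, with $g(d_n)=g_m(v_n)$. Use $r_m(v_n)$ at $d_n$, and a refinement that gives $m_n$ on $(d_n,d_{n+1})$. By replacement, $g$ admits $m$ on $(s,t)$.

Finally, turn $g$ into a word by inserting a good word for each profile label, with $P$ and $Q$ at the ends. The subword between any two blocks or ends has the corresponding profile $[P',\Sigma,Q']$. These profiles are full, so every run through a block extends to both ends, and every type at an end lies on a run. The word is therefore good.
\end{proof}

\subsection{Lines and charts}

We next explain how to obtain formal proofs by reasoning about the real line. For a finite set $\Gamma$ of formulas, a \emph{$\Gamma$-line} assigns an arbitrary subset of $\R$ to each member of $\Gamma$. We view it as a structure $(\R,<)$ with unary predicates, and call first-order formulas about it \emph{conditions}. A condition is \emph{public} if it mentions only public members of $\Gamma$.

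Given a condition $\alpha(t)$, take its temporal equivalent from Theorem~\ref{kamp}, and substitute the members of $\Gamma$ for their propositions. Call the resulting formula $\alpha^*$. By Theorem~\ref{reynolds}, it is unique up to provable equivalence. By P1, it is public if $\alpha$ is. A closed condition $\alpha$ is \emph{provable} if $\vdash\alpha^*$. After adding $L\alpha^*$ to $\Gamma$, we read its predicate as ``$\alpha$ is \emph{possible} at $t$''. This is a public condition.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item[(a)] If a closed condition holds on all lines that satisfy finitely many given provable conditions, then it is provable.
\item[(b)] $\forall t\,\alpha(t)$ is provable iff $\vdash\alpha^*$.
\item[(c)] Provably, $\alpha$ is possible wherever it holds. If $\beta(t)$ is public and provably holds wherever $\alpha$ holds, then it provably holds wherever $\alpha$ is possible.
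\end{enumerate}
\end{lemma}

\begin{proof}
Substituting our formulas into a proof in US gives a proof in the system under consideration. With Theorem~\ref{reynolds}, this yields (a) and shows that $*$ commutes with the Boolean connectives. Also, $(\forall t\,\alpha)^*$ is equivalent to the conjunction of $\alpha^*$, $\Box\alpha^*$, and the corresponding past formula. So (b) follows from RT and its mirror image. Part (c) follows from (b), P2, and P3.
\end{proof}

From now on, a \emph{line} is a $\Gamma$-line that satisfies the finitely many conditions shown provable so far. We enlarge $\Gamma$ finitely many times, and these enlargements are our version of the hierarchy in \cite{HMV04}. By (a), we can prove a condition by checking it on lines.

Suppose a quantity at time $t$ is defined by conditions and ranges over a finite set. Then any property of its value is again a condition, and its set of possible values is public. By (c), if the actual value provably stands in some relation to public data, then so does every possible value. We call this step \emph{transfer}.

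By (b), we may assume that a line has a type $\rho(t)$ and a state $w(t)$ at each time, where $w(t)$ is the set of possible values of $\rho(t)$. We may also assume that the types obey the temporal truth clauses. Add the special types and states at $\pm\infty$. By Lemma~\ref{local}, $\rho$ is then a run through $w$, although $w$ need not be good. Conditions may mention $\pm\infty$, since these points can be eliminated by cases.

\begin{lemma}\label{full}
Let $\theta(s,t)$ be a public condition and $a$ a profile. Suppose that $\theta(s,t)$ provably implies $s<t$, $w(s)=\src a$, $w(t)=\tgt a$, and $\rho[s,t]\in a$. If $a$ is not full, then provably $\theta$ never holds.
\end{lemma}

\begin{proof}
Suppose that $p\in\src a$ begins no mosaic of $a$; the other case is symmetric. Then $\rho(s)=p$ provably implies the public condition $\neg\exists t\,\theta(s,t)$. By transfer, so does $p\in w(s)$. (At an infinite $s$ no transfer is needed, as $w(s)=\{\rho(s)\}$.) But $\theta(s,t)$ implies $p\in w(s)$.
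\end{proof}

We say that $b$ is a \emph{factor} of $a$ if $a=cbc'$, where each of $c,c'$ is a state or a member of $\G$. An \emph{ideal} is a set $I\subseteq\G$ that contains every element with a factor in $I$.

\begin{definition}
A \emph{chart} consists of public conditions that provably define, on each line, the following data.
\begin{enumerate}
\item A closed set $C\subseteq[-\infty,+\infty]$ containing both ends. Its \emph{gaps} are the closed intervals between consecutive points of $C$.
\item For each gap $[s,t]$, a label $a\in\G$ with $\src a=w(s)$, $\tgt a=w(t)$, and $\rho[s,t]\in a$.
\end{enumerate}
An \emph{$I$-gap} is a gap with its label in the ideal $I$. The chart is \emph{$I$-dense} if, provably, each real point of $C$ lies in the closure of the union of the $I$-gaps.
\end{definition}

We refer to a chart by its set $C$.

\begin{corollary}\label{goal}
If there is an $\emptyset$-dense chart, then $\psi$ is satisfiable.
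\end{corollary}

\begin{proof}
Since $\psi$ is consistent, Lemma~\ref{transfer} gives a line on which $\psi$ holds somewhere. Its only gap is $[-\infty,+\infty]$. The label of this gap is the profile of a good word, and it contains the mosaic of $\rho$. Now apply Lemma~\ref{truth}.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

Soundness of US is part of Theorem~\ref{reynolds}. The quantifier scheme and rule are sound because domains and constants do not change. The S5 principles are clearly sound, and so is KT, because the truth of $K\vp\U K\chi$ depends only on the time.

For completeness we give three ways to merge parts of a chart, and then combine them to shrink its ideal. Assertions about the data of a chart are meant to hold provably.

\subsection{Dealing with shuffles}

A \emph{cell} of a chart is a gap, or a real point $t\in C$ that lies in no gap. In the latter case its label is $w(t)$. An interval $(s,t)$ with $s,t\in C$ is \emph{shuffled} if the cells contained in it form a $\Sigma$-pattern on it, for some $\Sigma$. Its \emph{value} is then $[w(s),\Sigma,w(t)]$.

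\begin{lemma}\label{shuffle}
Let $C$ be a chart.
\begin{enumerate}
\item[(a)] The value of every shuffled interval is in $\G$.
\item[(b)] Removing the maximal shuffled intervals from $C$, and labelling the new gaps with their values, gives a chart.
\item[(c)] An open interval that meets $C$, but contains no isolated point of $C$, has a shuffled subinterval.
\end{enumerate}
\end{lemma}

\begin{proof}
The run $\rho$ fits the pattern of a shuffled interval, so its mosaic belongs to the value. By Lemma~\ref{full}, every value that occurs is full. Each of the shuffles in the hypothesis of Lemma~\ref{closure}(c) is the value of a subinterval. This proves (a).

Two overlapping shuffled intervals have the same $\Sigma$, and their union is shuffled. Hence the components of the union of all shuffled intervals are themselves shuffled. They are defined by a public condition, so (b) follows from (a).

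In (c), the cells that meet the interval are pairwise disjoint, and there are infinitely many of them. Choose two of them with the fewest labels in between. The interval between these two is shuffled.
\end{proof}

Apply the lemma to the chart $C=[-\infty,+\infty]$, which has no gaps. The result is a $\G$-dense chart.

\subsection{Dealing with isolated points}

Let $C$ be an $I$-dense chart, and let $C'$ be $C$ without its isolated real points. A gap of $C'$ that is not a gap of $C$ is called a \emph{stretch}. The old gaps in a stretch form a finite sequence, or one of order type $\omega$, $\omega^*$, or $\mathbb Z$. Of any two consecutive gaps, at least one is an $I$-gap.

For $t\in C$ in the interior of a stretch $[s,u]$, let $B^+(t)$ and $B^-(t)$ be the sets of possible values at $t$ of $\rho[t,u]$ and $\rho[s,t]$. The next proof moves all possibilities forward together, as in \cite{HMV04}.

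\begin{lemma}\label{forward}
$B^+(t)$ is contained in a member of $\G$ from $w(t)$ to $w(u)$. If $C\cap(t,u)$ is infinite, this member can be chosen with a factor $a^\omega w(u)\in\G$, where $a\in I$. The mirror image holds for $B^-(t)$.
\end{lemma}

\begin{proof}
Let $[t,t']$ be a gap with label $b$. By transfer, $B^+(t)\subseteq b$ if $t'=u$, and $B^+(t)\subseteq bB^+(t')$ otherwise. This settles the finite case. In the infinite case, which is the case where $u$ has no predecessor in $C$, it allows us to replace $t$ by a later point.

In that case, let the \emph{prospect} at $t$ be $(\rho(t),O,\Lambda,\rho(u))$, where $O$ is the content of $[t,u)$ and $\Lambda$ is the left limit set at $u$. It determines the mosaic $\rho[t,u]$. Let $E(t)$ be the set of possible prospects. A mosaic $(p,O_1,p')$ \emph{moves} $(p,O,\Lambda,q)$ to $(p',O',\Lambda,q)$ if $O=O_1\cup O'$. A nonempty chain of moves \emph{fulfils} its first prospect $(p,O,\Lambda,q)$ if its mosaics have total content $O$, and its last prospect has second component $\Lambda$.

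Let $Z(t)$ be the finite graph with an edge from $(w(v),E(v))$ to $(w(v'),E(v'))$, labelled $b$, whenever a gap $[v,v']\subseteq[t,u)$ has label $b$. This graph is public. A chain \emph{follows} a path if its prospects belong to the successive vertices and its mosaics to the successive labels. We have the following facts.
\begin{enumerate}
\item Each $(p,O,\Lambda,q)\in E(t)$ has $p\in w(t)$, $q\in w(u)$, and $\Lambda\subseteq O$, and $\Lambda$ may precede $q$. Each member of $B^+(t)$ is determined by a member of $E(t)$.
\item Each type in $w(t)$ begins a member of $E(t)$, and each type in $w(u)$ ends one.
\item If $[t,t']$ is a gap, then each member of $E(t)$ is moved into $E(t')$ by some mosaic in its label.
\item Each member of $E(t)$ is fulfilled by a chain that follows a path in $Z(t)$ from $(w(t),E(t))$.
\end{enumerate}
Each fact holds for the actual prospect, mosaic, or type, so it follows by transfer. For the second half of fact~2 we transfer at $u$, unless $u=+\infty$, where the claim is trivial. Namely, $\rho(u)=q$ implies the public condition that every $E(t)$ in the preceding stretch has a member ending in $q$.

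Take $t$ so late that $Z=Z(t)$ consists of the edges that occur infinitely often. Then $Z$ is strongly connected and has an edge labelled in $I$. The facts above hold at all its vertices and edges.

From any vertex we build a path, called a \emph{round}, with a chain along it for each prospect at that vertex. Consider these prospects in turn. Use fact~4 to fulfil the current end of the chain being considered, and use fact~3 to extend the other chains along the same path. Finish by traversing every edge of $Z$. Second components can only decrease, and they always contain $\Lambda$. Hence every chain fulfils its first prospect.

Fix one round for each vertex, and keep following rounds from $(w(t),E(t))$. The path becomes periodic. Let $b$ be the product of the labels before the period, and $a\in I$ the product over the period, which we take to consist of whole rounds.

A prospect $(p,O,\Lambda,q)$ at the start of any round now yields an infinite chain. Its first round has content $O$, and every later round has content $\Lambda$. Concatenate runs with these mosaics and append $q$. By fact~1 this is a run, and it has the mosaic determined by the prospect. Starting at the period and using fact~2, we see that $a^\omega w(u)$ is full. It is therefore in $\G$, by Lemma~\ref{closure}(b). Starting at $t$, we get $B^+(t)\subseteq b(a^\omega w(u))$.
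\end{proof}

\begin{lemma}\label{discrete}
Let $I'\subseteq I$ be an ideal. The stretches can be labelled so that $C'$, with the old labels on its other gaps, is an $I$-dense chart with the following properties.
\begin{enumerate}
\item[(a)] A stretch of at most three gaps is labelled by the product of their labels.
\item[(b)] If two or three consecutive gaps of a stretch have their product in $I'$, then the label of the stretch is in $I'$.
\item[(c)] Suppose $I'$ contains all members of $\G$ of the form $a^\omega Q$ or $Pa^{\omega^*}$ with $a\in I$. Then every stretch of infinitely many gaps has its label in $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an interior point of a stretch, let $A$ be the set of possible mosaics of the whole stretch. The actual mosaic is possible at every interior point. So, by transfer, $A$ does not depend on the point.

Suppose that at most three consecutive gaps lead from $t$ to $t'$ and have product $b$. Transfer gives $A\subseteq B^-(t)\,b\,B^+(t')$, where we omit the first or last set if $t$ or $t'$ is an end of the stretch. By Lemma~\ref{forward}, $A$ is contained in a member of $\G$ that has the right end states and the factor $b$. For an infinite stretch, we can also require a factor of the form described in (c).

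List $\G$ with the members of $I'$ first and the rest of $I$ next. Label short stretches as in (a). Label every other stretch with the first member of the list that has the right end states and contains $A$. This is a public definition, and it satisfies (b) and (c). Every stretch contains an $I$-gap and so gets a label in $I$. Thus $I$-density is preserved.
\end{proof}

\subsection{Dealing with nested limits}\label{nested}

Limit points may be nested to any depth, so we need a step that removes arbitrarily many layers at once.

We use Green's relations on the finite semigroup obtained from $\G$ by adding a zero for undefined products. Two elements are $\mathcal J$-equivalent if each is a factor of the other. They are $\mathcal R$-equivalent if each is a right multiple of the other, and $\mathcal L$-equivalent if each is a left multiple of the other. We need these standard facts about finite semigroups \cite{Pin86}.
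\begin{itemize}
\item If $ab\mathrel{\mathcal J}a$ then $ab\mathrel{\mathcal R}a$. If $ab\mathrel{\mathcal J}b$ then $ab\mathrel{\mathcal L}b$.
\item Within a $\mathcal J$-class, every $\mathcal R$-class meets every $\mathcal L$-class. These intersections, the $\mathcal H$-classes, have equal size.
\item If $e$ is idempotent, its $\mathcal H$-class is a group, consisting of all $a\mathrel{\mathcal J}e$ with $a=eae$. If $b\mathrel{\mathcal L}e\mathrel{\mathcal R}c$, then $b\mathrel{\mathcal R}bc\mathrel{\mathcal L}c$.
\item Two $\mathcal J$-equivalent idempotents can be written as $bc$ and $cb$.
\end{itemize}

Let $I$ be a nonempty ideal, and let $J$ be a maximal $\mathcal J$-class in $I$. This means that a member of $I$ that is a factor of a member of $J$ belongs to $J$. Then $I'=I\setminus J$ is an ideal. In this subsection we make two assumptions:
\begin{itemize}
\item[] A1. $J$ contains an element $a^\omega Q$ or $Pa^{\omega^*}$ with $a\in I$.
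\item[] A2. No member of $J$ is contained in a member of $I'$.
\end{itemize}

\begin{lemma}\label{green}
$J$ contains an idempotent $e$ with the following properties.
\begin{enumerate}
\item[(a)] If $b\in\G$ is a factor of a member of $J$ and $b=ebe$, then $b=e$.
\item[(b)] Each $b\in J$ has a unique factorization $b=b^\flat b^\sharp$ in $\G$ with $b^\flat e=b^\flat$ and $eb^\sharp=b^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, suppose that $c=a^\omega Q\in J$ with $a\in I$. Let $e$ be an idempotent power of $a$. By (\ref{regroup}), $c=e^\omega Q=ec$. So $e\in J$, and $e=cd$ for some $d$. If $g$ is in the group of $e$, then $g^\omega Q=e^\omega Q$, so $gc=c$. Hence $g=ge=gcd=cd=e$. Thus all $\mathcal H$-classes in $J$ are singletons. An element $b$ as in (a) lies in $J$, hence in the group of $e$, and (a) follows.

In (b), both factors must lie in $J$. This forces $b\mathrel{\mathcal R}b^\flat\mathrel{\mathcal L}e$ and $e\mathrel{\mathcal R}b^\sharp\mathrel{\mathcal L}b$. There is exactly one such pair, and its product lies in the $\mathcal H$-class of $b$.
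\end{proof}

For a label $a$, put $l_a=e^\omega(\src a)$ and $r_a=(\tgt a)e^{\omega^*}$. A state or member $a$ of $\G$ is \emph{absorbed} if $l_a,r_a\in\G$ and $l_a\,a\,r_a=e$.

\begin{lemma}\label{absorb}
Let $\Sigma$ be a set of absorbed labels that contains a state $T$ and a member $j$ of $J$. Then $[P,\Sigma,Q]=Pe^\zeta Q$ for all $P\in\tgt\Sigma$ and $Q\in\src\Sigma$.
\end{lemma}

\begin{proof}
Since $l_jjr_j=e$, Lemma~\ref{green}(a) gives $l_jj^\flat=j^\sharp r_j=e$. So $l_jj=j^\sharp$ and $jr_j=j^\flat$. Put
\[
h=[\tgt j,\Sigma,\src j],\qquad e'=j^\sharp h j^\flat .
\]
Note that $ee'=e'e=e'$. We show that every $m\in e$ belongs to $e'$, by induction on the size of its content $O$.

List $\Sigma$ as $a_1,\dots,a_n$, with $n\ge2$ and $a_1=a_n=j$. Then $e$ is the product of the elements $l_{a_k}a_kr_{a_k}$. So $m$ is the mosaic of a run with $n$ blocks, whose types or mosaics are $c_k\in a_k$. Each block is approached on both sides by infinitely many pieces with mosaics in $e$. The part of the run before any such piece is either trivial or has its mosaic in $e$, and the same holds for the part after it. So if some piece has content smaller than $O$, the induction hypothesis gives $m\in e'$.

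Otherwise, the limit set on each outer side of each block is $O$. Let $c_0$ be the mosaic from the start of the first block to the end of the last. It has content $O$, and it belongs to $jr_j\,e\,l_jj=j$. Arrange copies of $c_0,\dots,c_n$ so that each occurs densely, with the type from $T$ at all but countably many places. Put the last type of $c_1$ at the left end and the first type of $c_n$ at the right end. Every outer limit set is again $O$, so this is a run. It fits a $\Sigma$-pattern, and it has the same mosaic as the original part between the first and last blocks. Therefore $m\in l_jj\,h\,jr_j=e'$.

By (\ref{regroup}) and (\ref{cut}), we now have
\[
Pe^\zeta Q\subseteq P(j^\sharp hj^\flat)^\zeta Q=P(hj)^\zeta Q=[P,\Sigma,Q].
\]
The left side is in $\G$, so all these shuffles are full. By Lemma~\ref{closure}(c), they are in $\G$. The idempotent $f=[T,\Sigma,T]$ has the factor $j$, so $f\in I$. It contains $r_Tl_T$, which lies in $J$ because $r_Tl_T=r_Tel_T$ and $l_T(r_Tl_T)r_T=e$. By A2, $f\in J$. Hence $f=bc$ and $e=cb$ for some $b,c$, and $[P,\Sigma,Q]=Pf^\zeta Q=Pe^\zeta Q$.
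\end{proof}

Consider an $I$-dense chart. Its gaps with labels outside $I$ are pairwise disjoint. A \emph{node} is such a gap, or a point $t\in C$ that lies in no such gap. We write $\hat\nu$ for the label of a node $\nu$, which is $w(t)$ in the second case. There is an $I$-gap between any two nodes. On each side, other than the outer side of $\pm\infty$, a node either adjoins an $I$-gap or is a limit of other nodes.

The \emph{left germ} $l(\nu)$ is $b^\sharp$ if $\nu$ adjoins a gap labelled $b\in J$ on its left. It is $l_{\hat\nu}$ if $\nu$ is a limit from the left, and is undefined otherwise. The \emph{right germ} $r(\nu)$ is defined in the same way from $b^\flat$ and $r_{\hat\nu}$. The node is \emph{smooth} if both germs are defined and belong to $\G$, and
\[
l(\nu)\,\hat\nu\,r(\nu)=e .
\]
Otherwise it is \emph{rough}. All these notions are public.

\begin{lemma}\label{smooth}
If there is an $I$-dense chart, then there is one in which every open interval that contains a node contains a rough node.
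\end{lemma}

\begin{proof}
Keep the nodes that meet the closure of the union of the rough nodes, and delete the others from $C$. The remaining set is closed. Consider a new gap, between kept nodes $\nu$ and $\nu'$. The deleted nodes in it, which we call \emph{inner}, are smooth. It follows that $r(\nu)$ and $l(\nu')$ are defined.

For nodes $\nu\le\mu<\mu'\le\nu'$, call $(\mu,\mu')$ \emph{bounded} if the mosaic of $\rho$ from the right end of $\mu$ to the left end of $\mu'$ belongs to $r(\mu)l(\mu')$. We claim that all these pairs are bounded. Three rules are available.
\begin{enumerate}
\item Consecutive nodes form a bounded pair, since $b=b^\flat b^\sharp$.
\item If $(\mu,\mu')$ and $(\mu',\mu'')$ are bounded, then so is $(\mu,\mu'')$, since $\mu'$ is smooth.
\item Suppose $\mu_0<\mu_1<\cdots$ converge to $\mu'$ and each $(\mu_n,\mu_{n+1})$ is bounded. Then $(\mu_0,\mu')$ is bounded. Indeed, use replacement to factor each piece according to $r(\mu_n)l(\mu_{n+1})$, and regroup around the smooth nodes. This puts the mosaic in $r(\mu_0)\bigl(e^\omega(\src\hat\mu')\bigr)$. The mirror image holds as well.
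\end{enumerate}

Call two inner nodes equivalent if all pairs between them, ends included, are bounded. By rule~2 this is an equivalence relation with convex classes. Suppose there are two classes. By rules~1 and~3, the open interval between them is partitioned into compact intervals, each spanned by one class. The outer sides of these intervals are limits of nodes.

Label a class $\{\mu\}$ by $\hat\mu$. Label a class with first node $\mu$ and last node $\mu'>\mu$ by $\hat\mu\,r(\mu)l(\mu')\,\hat\mu'$. On each class, the type or mosaic of $\rho$ belongs to the label. By smoothness, all these labels are absorbed. Those of the second kind lie in $J$, since they have the factor $e$ and are factors of $e$.

Choose two of the classes with the fewest labels between them. The classes between these two form a $\Sigma$-pattern. The set $\Sigma$ meets $J$, because there is an $I$-gap between any two nodes. By Lemma~\ref{absorb}, the facing nodes of any two classes of the pattern form a bounded pair. By rule~2, all nodes in the pattern are then equivalent, which is a contradiction. So all pairs of inner nodes are bounded. Rules~1--3 extend this to $\nu$ and $\nu'$, which proves the claim.

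By Lemma~\ref{full}, $r(\nu)l(\mu)$ is full for each inner node $\mu$. Hence $r(\nu)=r(\nu)l(\mu)\hat\mu r(\mu)$ is full. So $r(\nu)\in\G$, by Lemma~\ref{closure}(b) in the limit case. Symmetrically, $l(\nu')\in\G$. Label the new gap by $r(\nu)l(\nu')$. This has the factor $e$, so we obtain an $I$-dense chart whose nodes are the kept nodes.

If a kept node is smooth in the new chart, then its germs are the same as before, by the uniqueness in Lemma~\ref{green}(b). So rough nodes remain rough. Every kept node was rough or a limit of rough nodes, and the lemma follows.
\end{proof}

\subsection{Completing the argument (Theorems~\ref{main} and~\ref{know})}

\begin{lemma}\label{descent}
Let $J$ be a maximal $\mathcal J$-class in an ideal $I$, and let $I'=I\setminus J$. If there is an $I$-dense chart, then there is an $I'$-dense chart.
\end{lemma}

\begin{proof}
Suppose A2 fails, so that $a\subseteq a'$ with $a\in J$ and $a'\in I'$. Every member of $J$ has the form $bac$, and is contained in $ba'c\in I'$. It then suffices to enlarge the labels. So assume A2.

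If A1 holds, let $C_1$ be a chart as in Lemma~\ref{smooth}. Otherwise let $C_1$ be the given chart. Obtain $C_2$ from $C_1$ by Lemma~\ref{discrete}, and $C_3$ from $C_2$ by Lemma~\ref{shuffle}(b). We claim that:
\begin{enumerate}
\item[(i)] every infinite stretch of $C_1$ is an $I'$-gap of $C_2$;
\item[(ii)] every shuffled interval of $C_2$ has its value in $I'$.
\end{enumerate}
For (ii), let $W$ be a shuffled interval, $\Sigma$ its set of labels, and $T\in\Sigma$ a state. Put $f=[T,\Sigma,T]$. By Lemma~\ref{shuffle}(a) and (\ref{cut}), $f\in\G$ is a factor of the value of $W$, and every label in $\Sigma$ is a factor of $f$. Since $C_2$ is $I$-dense, $f\in I$. It is enough to show that $f\notin J$.

\emph{Case 1: A1 fails.} Then (i) is Lemma~\ref{discrete}(c), and (ii) holds because $f=f^\omega T$.

\emph{Case 2: A1 holds.} Suppose a node $\nu$ of $C_1$ adjoins $I$-gaps labelled $a$ on its left and $b$ on its right. By the choice of $C_1$, it is rough. If $a\hat\nu b$ were in $J$, then $a$ and $b$ would be in $J$, and Lemma~\ref{green}(a) would give $a^\sharp\hat\nu b^\flat=e$, making $\nu$ smooth. So $a\hat\nu b\in I'$. By Lemma~\ref{discrete}(b), every stretch that contains two $I$-gaps is labelled in $I'$. This proves (i).

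Now suppose that $f\in J$, and write $f=bc$ and $e=cb$. For $a\in\Sigma$, identities (\ref{regroup}) and (\ref{core}) give
\[
l_a=c\,[T,\Sigma,\src a],\qquad r_a=[\tgt a,\Sigma,T]\,b .
\]
These belong to $\G$, and $l_aar_a=cfb=e$. So all labels in $\Sigma$ are absorbed.

None of these labels is in $I'$. Therefore each cell of $W$ is either a single node of $C_1$, or one $I$-gap of $C_1$ with its two adjoining nodes. The outer sides of the cell are limits. In the first case the node is smooth, since its label is absorbed. In the second case, by Lemma~\ref{discrete}(a), the label of the cell is $a=\hat\mu d\hat\mu'$, where $d\in J$ labels the gap. Then
\[
(l_a\hat\mu d^\flat)(d^\sharp\hat\mu' r_a)=e .
\]
By Lemma~\ref{green}(a), both factors equal $e$, so both nodes are smooth. Thus $W$ contains nodes of $C_1$ but no rough ones, contrary to the choice of $C_1$. This proves (ii).

Finally, we check that $C_3$ is $I'$-dense. Let $V$ be an open interval around a real point of $C_3$, so that $V$ meets $C_2$. Suppose $V$ contains an isolated point of $C_2$. That point is not isolated in $C_1$, so it is an end of an infinite stretch. By (i) and (ii), it lies in an $I'$-gap of $C_3$. If there is no such point, then $V$ contains a shuffled interval of $C_2$, by Lemma~\ref{shuffle}(c). By (ii), this interval lies in an $I'$-gap of $C_3$.
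\end{proof}

Start with the $\G$-dense chart obtained after Lemma~\ref{shuffle}. Since $\G$ is finite, finitely many applications of Lemma~\ref{descent} give an $\emptyset$-dense chart. By Corollary~\ref{goal}, the consistent formula $\psi$ is satisfiable. Theorems~\ref{main} and~\ref{know} follow.

\section{Remarks on Domains}\label{domains}

In Lemma~\ref{truth} it is enough to use the constants and countably many copies of one run for each time and type. So every consistent monodic sentence has a model whose domain is no larger than the continuum.

This bound cannot be lowered. Consider the sentence saying that, at every time, some individual has the property $A$ at that time and at no other. It is monodic, and it has a model whose domain is $\R$. Each of its models needs a different individual for each time. Its negation is therefore valid over countable domains, but is not provable in MUS. The logic of countable domains thus needs further axioms.

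\section{Discussion}\label{discussion}

Apart from the final passage from a good word to a model, the proof uses only propositional temporal reasoning and the properties P1--P3. This is why one argument covers both quantifiers and knowledge. It also explains why the first-order system has no counterpart of KT: a temporal combination of sentences is already a sentence.

Two extensions are not covered. The first is to several agents. A chart that is public for one agent need not be public for another, and Lemma~\ref{forward} transfers information relative to the chart. We do not know whether KT and its mirror image, stated for each agent, suffice over the reals.

The second is to the rationals, or to all linear orders. There `until' and `since' no longer express all first-order conditions, so Lemma~\ref{transfer} is not available. It would be interesting to know which additional principles, if any, are needed for these flows when proofs must remain monodic.

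\end{document}
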